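# The Cost of Secrecy in the Gaussian Many-to-One Interference Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—We consider the $K$-user Gaussian many-to-one interference channel in which the interfered receiver must learn nothing about the other $K-1$ messages. When the interferers have equal powers $P$ and equal gains, and the interference is very strong, He and Yener determined the secrecy sum capacity to within $\log_2(K-1)$ bits. We prove three results. (i) In the same regime, the gap can be reduced to $\frac12\log_2\min\{e,1+1/P\}$, which is below $0.73$ bits for every $K$ and vanishes as $P$ grows. (ii) The new converse rests on a sharp entropy inequality, which gives the exact secrecy sum capacity of the symmetric channel when the interfered user is silent and the cross gains are at most one. (iii) For arbitrary powers and gains, we determine the secrecy sum capacity to within $O(K)$ bits and the whole secrecy capacity region to within $O(K\log K)$ bits.

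## I. INTRODUCTION

Signals that collide at a receiver can hide one another from it. The many-to-one interference channel is a simple network in which to measure this effect. Here $K-1$ users have clean links of their own, and all of them interfere at receiver $K$. That receiver has to remove the interference to decode its own message, yet it must not learn the interfering messages.

Without secrecy, Bresler, Parekh and Tse [3] found the capacity region to within a constant gap. He and Yener [1] introduced the secrecy constraint and obtained a sum rate gap of $\log_2(K-1)$ for symmetric interferers under very strong interference. Their journal paper [2] gives bounds for all gains, with a gap of order $K^2\log K$ in two cases: all cross gains below one, or symmetric interferers. In other cases its gap depends on the gains. We know of no later improvement.

For achievability, we combine cooperative jamming [6] and lattice alignment [1] with the dithered Gaussian shaping of Campello, Dadush and Ling [7]. The leakage is then half the logarithm of the ratio of total power to jamming power. A term of this form appears in [8] for the multiple access wiretap channel. For general gains we use signal levels, as in [2], [3].

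For the converse, we follow [1], [4], [5] in reducing the problem to a difference of mutual informations. These works bound the difference only up to a gap. We find its exact maximum in the symmetric case. The proof extends the Stam–Blachman argument [9] to correlated noises, using maximal correlation, which Courtade [10] applied earlier to Fisher information.

Under the hypotheses of [1] and for $P\ge2$, the resulting secrecy sum capacity is within $\frac12\log_2(1+1/P)$ of
$$(K-2)C(P)-\tfrac12\log_2(K-1)+C(P_K).$$
At high SNR it therefore lies exactly midway between the two bounds of [1]. We also remove all restrictions on the gains from the constant gap result of [2]. We do not determine the exact capacity at finite $P$ under very strong interference.

Throughout, $m=K-1\ge2$, $\log=\log_2$, $\log^+x=\max\{0,\log x\}$ and $C(x)=\frac12\log(1+x)$. The letter $Z$ denotes a standard Gaussian vector independent of the signals.

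## II. PRELIMINARIES

For a lattice $\Lambda\subset\mathbf R^d$ and $G\sim\mathcal N(0,vI)$ with density $\gamma$, let
$$\eta(v)=H(G\mid G\bmod\Lambda)=E\log\frac{\sum_{\lambda\in\Lambda}\gamma(G+\lambda)}{\gamma(G)}=h(G)-h(G\bmod\Lambda).$$
Suppose $X=cY+G$ with $G$ independent of $Y$. Given $Y$, the coset of $X$ determines that of $G$ and conversely, so
$$H(X\mid Y,\,X\bmod\Lambda)=\eta(v).\tag{1}$$

*Lemma 1:* Fix $\sigma^2>0$ and finitely many variances $v$. There are lattices $\Lambda\subset\mathbf R^d$ with $\eta(v)=\frac d2\log^+(v/\sigma^2)+O(\sqrt d)$ for each of them.

*Proof:* Take covolume $V=(2\pi e\sigma^2)^{d/2}$. Since $\eta\ge0$ and $h(G\bmod\Lambda)\le\log V$, we have $\eta(v)\ge\frac d2\log^+(v/\sigma^2)$. Siegel's theorem [11] provides a random lattice with $E\sum_{\lambda\ne0}\psi(\lambda)=V^{-1}\int\psi$ for all integrable $\psi\ge0$. By Jensen's inequality, the mean of $\eta(v)$ is at most
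$$E\log\Big(1+\frac1{V\gamma(G)}\Big)\le1+\frac d2\log^+\frac v{\sigma^2}+\frac{\log e}2\,E\big|\|G\|^2/v-d\big|.$$
The last expectation is at most $\sqrt{2d}$. The excesses over the lower bound are nonnegative, so some lattice makes their sum $O(\sqrt d)$. ∎

We also use the following standard facts. All vectors have finite second moments.

- **F1** [12]. If $\Xi$ is integer valued and $\mathrm{Var}(Y-\Xi)\le v$, then $H(\Xi|Y)\le\frac12\log 2\pi e(v+\frac1{12})$.
- **F2** [13]. $I(X;X+\sqrt tZ)=\frac{\log e}2\int_t^\infty E\|X-E[X|X+\sqrt\tau Z]\|^2\,\tau^{-2}d\tau$.
- **F3** [9]. Write $\rho_A$ for the gradient of the natural logarithm of the density of $A$. If $A$ has finite Fisher information and $B$ is independent of $A$, then $\rho_{A+B}(A+B)=E[\rho_A(A)|A+B]$. In nats, the derivative of $h(X+\sqrt tZ)$ in $t$ is half the Fisher information of $X+\sqrt tZ$.
- **F4** [14]. Let the coordinate pairs of $(G,G')$ be i.i.d. jointly Gaussian with correlation $\varrho\ge0$. For centered square integrable $u,u'$, we have $E\langle u(G),u'(G')\rangle\le\varrho\sqrt{E\|u(G)\|^2E\|u'(G')\|^2}$.

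## III. SYSTEM MODEL

The channel is
$$Y_i=X_i+Z_i\quad(i\le m),\qquad Y_K=\sum_{i\le m}\sqrt{a_i}X_i+X_K+Z_K,$$
with independent unit variance Gaussian noises. We assume $a_i,P_i>0$ for $i\le m$, and $P_K\ge0$.

Transmitter $i$ encodes a uniform message $W_i$ of rate $R_i$ into $X_i\in\mathbf R^n$, with $E\|X_i\|^2\le nP_i$. It may use private randomness, and all messages and private randomness are independent. Receiver $i$ must decode $W_i$ with vanishing error probability. As in [1], secrecy means
$$I(W;Y_K)=o(n),\qquad W=(W_1,\dots,W_m).$$
The secrecy capacity region is the closure of the set of achievable rate vectors. For $\mu\in[0,1]^K$, let $R^*(\mu)$ be the maximum of $\sum\mu_iR_i$ over this region, and let $R^*_{sum}=R^*(\mathbf 1)$.

**Symmetric channels.** Here $a_i=a$ and $P_i=P$ for $i\le m$. The very strong interference condition of [1] implies
$$a\ge(1+P_K)\Big(1+\frac{m-1}{mP}\Big).\tag{2}$$
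For $N\ge1$, define
$$f_N(p)=mC(p)-C(mp/N),\qquad \bar f_N(P)=\max_{p\ge P}\frac Pp f_N(p).$$
The maximum exists because $f_N>0$ and $f_N(p)/p\to0$. Put
$$\varphi(x)=\ln(1+x)-\frac x{1+x}=\int_0^x\frac{y\,dy}{(1+y)^2}.$$
Then $f_N(p)-pf_N'(p)=\frac{\log e}2[m\varphi(p)-\varphi(mp/N)]$. At a maximizer $p$ this quantity is nonnegative, and it vanishes if $p>P$. Hence every maximizer satisfies
$$m\varphi(p)\ge\varphi(mp/N),\qquad \bar f_N(P)=f_N(p)+(P-p)f_N'(p).\tag{3}$$

**General channels.** An integer *level* $j$ represents amplitude $2^j$ at receiver $K$. For $i\le m$, let
$$\alpha_i=\lfloor\tfrac12\log a_i\rfloor,\qquad\beta_i=\lceil\tfrac12\log a_iP_i\rceil,$$
and let $\alpha_K=0$, $\beta_K=\lceil\frac12\log^+P_K\rceil$. Define
$$\mathcal I_i=\{j:\alpha_i\le j<\beta_i\},\qquad \mathcal A_j=\{i\le m:j\in\mathcal I_i\},$$
$$b=\max\{\beta_K,\min(\alpha_1,\beta_1),\dots,\min(\alpha_m,\beta_m)\}.$$
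Thus $\mathcal I_i$ contains the levels useful to user $i$, and $b$ is the height up to which some user can jam without hurting the first $m$ receivers. For $j\ge b$ we have $\mathcal A_j=\{i\le m:\beta_i>j\}$. Set $g(\mu)=\sum_jg_j$, where
$$g_j=\begin{cases}\max\big\{\sum_{i\in\mathcal A_j}\mu_i,\ \mu_K1[j\in\mathcal I_K]\big\},&j<b,\\[2pt] \sum_{i\in\mathcal A_j}\mu_i-\min_{i\in\mathcal A_j}\mu_i,&j\ge b,\end{cases}$$
and $g_j=0$ if $j\ge b$ and $\mathcal A_j$ is empty. With $\bar\beta=\max_{i\le m}\beta_i$,
$$g(\mathbf 1)=\sum_{i=1}^K|\mathcal I_i|-\Big|\mathcal I_K\cap\bigcup_{i\le m}\mathcal I_i\Big|-[\bar\beta-b]^+.\tag{4}$$

## IV. ACHIEVABLE RATES

Both schemes use the following standard wiretap coding argument.

*Lemma 2:* Let $(U_i,X_i)$, $i\le K$, be conditionally independent given $\Theta$, with $X_i\in\mathbf R^d$ and $E\|X_i\|^2\le dP_i$. Let $L_i=I(U_i;Y_K|U_1,\dots,U_{i-1},U_K,\Theta)$, and assume all these mutual informations are finite. Then the rates
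$$R_i=\tfrac1d[I(U_i;Y_i|\Theta)-L_i]^+\quad(i\le m),\qquad R_K=\tfrac1dI(U_K;Y_K|\Theta)$$
belong to the secrecy capacity region. Moreover, $\sum_{i\le m}L_i=I(U_1,\dots,U_m;Y_K|U_K,\Theta)$.

*Proof:* The last claim is the chain rule. Use $k$ blocks of length $d$. Draw $\Theta^k$ i.i.d., and draw all codewords independently from the product of the laws $P_{U_i|\Theta}$.

User $K$ has $2^{k(dR_K-\epsilon)}$ codewords. User $i\le m$ has one bin for each of $2^{k(dR_i-2\epsilon)}$ messages, and chooses uniformly among the $2^{k(L_i+\epsilon)}$ codewords in that bin. A user with rate zero draws a fresh sequence instead. Inputs are generated through $P_{X_i|U_i\Theta}$. Averaged over the codebooks, each receiver sees a memoryless channel, so the error probabilities vanish.

For secrecy, fix $W$. Let $\Pi_i$ be the law of the output at receiver $K$, given $\Theta^k$ and the codebooks, when users $1,\dots,i,K$ use their codes and the others use fresh sequences. The soft covering lemma [15] says that a random codebook of rate above $I(U;Y|\Theta)$ induces an output law whose expected total variation distance from the product law tends to zero. Apply it to a bin of user $i$, with output $(U_1,\dots,U_{i-1},U_K,Y_K)$. By convexity, the expected distance between $\Pi_i$ and $\Pi_{i-1}$ tends to zero. Hence the true law $\Pi_m$ is close on average to $\Pi_0$, which does not depend on $W$.

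An encoder whose energy exceeds $kd(P_i+\epsilon)$ sends zero instead, an event of vanishing probability. Padding with silence then restores the power constraints at a rate loss of $O(\epsilon)$. Finally, fix $\Theta^k$ and codebooks for which the errors and the average distance $\delta$ are small. Then $I(W;Y_K)\le1+\delta H(W)=o(k)$. ∎

*Theorem 1:* Consider a symmetric channel. Let $p\ge P$ and $0<x\le p$, and put
$$q=mp-(m-1)x,\qquad \frac1v=\frac1{mp}+\frac a{1+P_K}.$$
Then
$$R^*_{sum}\ge C(P_K)+\frac Pp\Big[(m-1)C(x)-\frac12\log\frac{mp}q-\frac12\log^+\frac{v(1+x)}x\Big].\tag{5}$$

*Proof:* Let $X_1,\dots,X_{m-1}$, $X_m$ and $X_K$ be independent white Gaussian vectors in $\mathbf R^d$ with variances $x$, $q$ and $P_K$, respectively. Apply Lemma 1 with $\sigma^2=x/(1+x)$ and the variances $x,\sigma^2,q,mp,v$. Let
$$\Theta=(X_i\bmod\Lambda)_{i\le m},\qquad S=\sum_{i\le m}X_i.$$
User $m$ only jams, so $U_m$ is constant. For all other users, $U_i=X_i$.

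For $i<m$, (1) gives
$$I(X_i;Y_i|\Theta)=\eta(x)-\eta(\sigma^2)=dC(x)+o(d).$$
Since $\Theta$ determines $S\bmod\Lambda$, and $q\ge\sigma^2$, the leakage satisfies
$$\sum_iL_i\le I(X_1,\dots,X_{m-1};S|\Theta)\le\eta(mp)-\eta(q)=\frac d2\log\frac{mp}q+o(d).$$
The conditional variance of $S$ given $Y_K$ is $v$. Using (1) again,
$$I(X_K;Y_K|\Theta)\ge I(X_K;Y_K|S,\Theta)-H(S|Y_K,\Theta)\ge dC(P_K)-\eta(v).$$
As $d\to\infty$, Lemma 2 gives $C(P_K)$ plus the bracket in (5), with powers $(x,\dots,x,q,P_K)$.

Rotate the role of jammer among the first $m$ users, so that each has average power $p$. Run this scheme for a fraction $P/p$ of the time, and let user $K$ transmit alone otherwise. ∎

*Theorem 2:* For every channel and every $\mu\in[0,1]^K$,
$$R^*(\mu)\ge g(\mu)-2K\log K-4K,\qquad R^*_{sum}\ge g(\mathbf 1)-6K.$$

*Proof:* Let user $i^*$ attain the maximum defining $b$. Let $\mathcal M$ be the set of $j\in\mathcal I_K$ with $\mu_K>\sum_{i\in\mathcal A_j}\mu_i$. Assign independent fair bits $B_{ij}$ as follows.

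1. At $j\in\mathcal M$, only user $K$ transmits, and it sends a message bit.
2. At any other $j<b$, each user in $\mathcal A_j$ sends a message bit. If $j\ge0$ and $\mathcal A_j\neq\emptyset$, user $i^*$ sends a jamming bit.
3. At $b\le j<\bar\beta$, one user of least weight in $\mathcal A_j$ sends a jamming bit, and the others in $\mathcal A_j$ send message bits.

No user sends two bits at one level, and the total weight of the message bits is $g(\mu)$. With $a_K=1$, put $\sqrt{a_i}X_i=\sum_j2^j(B_{ij}-\frac12)$, summed over the levels that user $i$ uses. These levels are below $\beta_i$, so the variance is at most $4^{\beta_i}/12$. This meets the power constraints, since user $K$ is silent when $\beta_K=0$. Let $U_i$ be the message bits of user $i$. We apply Lemma 2 with $d=1$ and constant $\Theta$.

For $i\le m$, the integer $\sum_{j\ge\alpha_i}2^{j-\alpha_i}B_{ij}$ determines $U_i$. After scaling, receiver $i$ sees it in noise of variance at most $4+\frac1{12}$. By F1,
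$$H(U_i|Y_i)\le3.1.\tag{6}$$

Split $\{j\ge0:\mathcal A_j\ne\emptyset,\ j\notin\mathcal M\}$ into maximal runs $\mathcal T_\ell$ of consecutive integers. Each of their levels carries exactly one jamming bit. Put
$$k_\ell=\max_{j\in\mathcal T_\ell}|\mathcal A_j|,\qquad\Gamma=\sum_\ell\log(k_\ell+1),\qquad \Xi_\ell=\sum_{j\in\mathcal T_\ell}2^{j-\min\mathcal T_\ell}\sum_iB_{ij}.$$
We have $0\le\Xi_\ell<(k_\ell+1)2^{|\mathcal T_\ell|}$. Given the message bits, $\Xi_\ell$ has entropy $|\mathcal T_\ell|$, so it reveals at most $\log(k_\ell+1)$ bits about them. The negative levels contribute a signal of variance at most $m/12$. Different runs and the negative levels involve independent bits, so
$$\sum_iL_i\le\Gamma+C(m/12).\tag{7}$$

Receiver $K$ sees $\Xi=\sum_{j\ge0}2^j\sum_iB_{ij}$ in noise of variance at most $1+m/12$. Suppose the carries $\lfloor\Xi_\ell/2^{|\mathcal T_\ell|}\rfloor\in\{0,\dots,k_\ell\}$ are known and their contributions are subtracted from $\Xi$. The binary digits of the remainder on $\mathcal M$ are then $U_K$. By F1,
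$$H(U_K|Y_K)\le\Gamma+\tfrac12\log2\pi e+C(K/12).\tag{8}$$
Adding the losses (6)–(8) gives $R^*(\mu)\ge g(\mu)-2\Gamma-4K$.

It remains to bound $\Gamma$. Suppose a run starts at $j>0$ and $j$ is not any $\alpha_i$. Then $\mathcal A_j\subseteq\mathcal A_{j-1}$, which forces $j-1\in\mathcal M$ and hence $j=\beta_K$. Every run therefore starts at $\beta_K$ or at $\max(\alpha_i,0)$ for some $i\le m$. There are at most $K$ runs, so $\Gamma\le K\log K$.

If $\mu=\mathbf 1$, then $\mathcal M$ meets no $\mathcal I_i$ with $i\le m$, so each such $\mathcal I_i$ meets at most one run. In this case $\Gamma\le\sum_\ell k_\ell\le m$. ∎

## V. UPPER BOUNDS ON THE SECRECY RATES

Let $X_1,\dots,X_m$ be independent centered vectors in $\mathbf R^n$ with finite second moments, and let $S=\sum X_i$. Fix $p>0$. Define the relative scores
$$r_i=\rho_{A_i}(A_i)+\frac{A_i}{p+s},\quad A_i=X_i+\sqrt sZ,\qquad r=\rho_Y(Y)+\frac Y{mp+t},\quad Y=S+\sqrt tZ,$$
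and put $J_i(s)=E\|r_i\|^2$ and $J(t)=E\|r\|^2$. The parameter $p$ need not be the actual power of any $X_i$.

*Lemma 3:* If $0<s\le t\le ms$, then
$$t(mp+t)^2J(t)\le ms(p+s)^2\sum_{i=1}^mJ_i(s).$$

*Proof:* Take jointly Gaussian $G_1,\dots,G_m$, independent of the inputs and i.i.d. across coordinates, with variance $s$ and pairwise correlation
$$\varrho=\frac{ms/t-1}{m-1}\in[0,1].$$
Set $G=\frac t{ms}\sum_iG_i$. In each coordinate, $\mathrm{Cov}(G,G_i)=s$ and $\mathrm{Var}\,G=t$. In particular, $G-G_i$ is independent of $G_i$.

Realize $A_i=X_i+G_i$ and $Y=S+G$. Then $Y-A_i$ is independent of $A_i$, and F3 gives
$$\rho_Y(Y)=E\Big[r_i-\frac{X_i+G_i}{p+s}\,\Big|\,Y\Big],\qquad \rho_Y(Y)=-\frac{E[G|Y]}t.$$
Sum the first identity over $i$. Since $\sum_i(X_i+G_i)=Y+(ms/t-1)G$, the second identity yields
$$m(p+s)\rho_Y(Y)=(p+s)E\Big[\sum_ir_i\Big|Y\Big]-Y+(ms-t)\rho_Y(Y).$$
Equivalently,
$$(mp+t)\,r=(p+s)\,E\Big[\sum_ir_i\Big|Y\Big].\tag{9}$$

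Each $r_i$ is centered. For $i\ne j$, independence of the inputs and F4 give
$$E\langle r_i,r_j\rangle=E\big\langle E[r_i|G_i],E[r_j|G_j]\big\rangle\le\frac\varrho2\big(J_i(s)+J_j(s)\big).$$
Thus $E\|\sum_i r_i\|^2\le(1+(m-1)\varrho)\sum_iJ_i(s)=\frac{ms}t\sum_iJ_i(s)$. Taking squared norms in (9) and applying Jensen's inequality completes the proof. ∎

*Lemma 4:* Let $X_1,\dots,X_m\in\mathbf R^n$ be independent, with $\sum_iE\|X_i\|^2\le nmP$. For every $N\ge1$,
$$\sum_{i=1}^mI(X_i;X_i+Z)-I(S;S+\sqrt NZ)\le n\bar f_N(P).\tag{10}$$

*Proof:* We work in nats and center the inputs. Let $p$ be a maximizer in the definition of $\bar f_N(P)$. Let $D_i(s)$ be the relative entropy of $X_i+\sqrt sZ$ with respect to $\mathcal N(0,(p+s)I)$. Let $D(t)$ be that of $S+\sqrt tZ$ with respect to $\mathcal N(0,(mp+t)I)$.

Both vanish at infinity, by convexity of relative entropy. Differentiating with F3 gives
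$$D_i(s)=\frac12\int_s^\infty J_i,\qquad D(t)=\frac12\int_t^\infty J.$$
Writing out the Gaussian densities, the left side of (10) equals
$$nf_N(p)+\frac{f_N'(p)}m\Big(\sum_iE\|X_i\|^2-nmp\Big)+D(N)-\sum_iD_i(1).$$
Since $f_N'\ge0$, (3) bounds the first two terms by $n\bar f_N(P)$. It remains to show that $D(N)\le\sum_iD_i(1)$.

Suppose first that $N\le m$, and put $\kappa=\varphi(mp/N)/\varphi(p)$. By (3), $1\le\kappa\le m$. For $s\ge1$, define $t=t(s)$ by
$$\varphi(mp/t)=\kappa\,\varphi(p/s).\tag{11}$$
This function increases from $t(1)=N$ to infinity. Since $\kappa\ge1$, we have $t\le ms$.

To see that $t\ge s$, note that
$$\frac{\varphi(x)}{x\varphi'(x)}=\int_0^1u\Big(\frac{1+x}{1+ux}\Big)^2du$$
increases with $x$. Hence $\varphi(mx)/\varphi(x)$ decreases with $x$, and
$$\frac{\varphi(mp/s)}{\varphi(p/s)}\ge\frac{\varphi(mp)}{\varphi(p)}\ge\kappa.$$
Comparison with (11) gives $t\ge s$, so Lemma 3 applies.

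Differentiating (11) gives
$$t'(s)=\frac\kappa{m^2}\cdot\frac{t(mp+t)^2}{s(p+s)^2}.$$
Lemma 3 now reads $J(t(s))\,t'(s)\le\frac\kappa m\sum_iJ_i(s)$. Integrating over $s\ge1$,
$$D(N)\le\frac\kappa m\sum_iD_i(1)\le\sum_iD_i(1).$$
For $N>m$, use $D(N)\le D(m)$ and the same calculation with $N=m$ and $\kappa=1$. ∎

*Remark 1:* The bound (10) is sharp. It is approached by Gaussian inputs of variance $p$ on a common fraction $P/p$ of the coordinates, with zero inputs elsewhere.

For any code, the inputs are conditionally independent given $W$. In the chain rule for the information that $X_1,\dots,X_m$ give about $S+\sqrt tZ$, we may therefore condition each term on all the other inputs. This gives
$$I(S;S+\sqrt tZ|W)\le\sum_{i\le m}I(X_i;X_i+\sqrt tZ|W_i).\tag{12}$$

*Theorem 3:* For every symmetric channel, with $N=\max\{1,1/a\}$,
$$R^*_{sum}\le C(P_K)+\bar f_N(P).$$

*Proof:* The reduction to (10) follows [1], [4], [5]. Let $V=\sqrt aS+Z_K$, so that $Y_K=V+X_K$, and write $X=(X_1,\dots,X_m)$. We have
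$$I(W;V)\le I(W;Y_K)+I(W;X_K|Y_K)\le o(n)+I(X;X_K|Y_K),$$
$$I(X_K;Y_K)+I(X;X_K|Y_K)=I(X_K;Y_K|X)\le nC(P_K).$$
Together with Fano's inequality, these give
$$n\sum_{i=1}^KR_i\le nC(P_K)+\sum_{i\le m}I(W_i;Y_i)-I(W;V)+o(n).$$
The vector $S+\sqrt NZ$ is a degraded version of $V$. By (12) and $N\ge1$,
$$I(W;V)\ge I(S;S+\sqrt NZ)-\sum_{i\le m}I(X_i;Y_i|W_i).$$
Since $I(W_i;Y_i)+I(X_i;Y_i|W_i)=I(X_i;Y_i)$, Lemma 4 finishes the proof. ∎

*Theorem 4:* For every channel and every $\mu\in[0,1]^K$, we have $R^*(\mu)\le g(\mu)+K+1$.

*Proof:* Now let $\tilde X_i=\sqrt{a_i}X_i$, $S=\sum_{i\le m}\tilde X_i$ and $V_j=S+2^jZ$, with $Z$ independent of the channel noises. Define
$$\Phi_i(j)=\tfrac1nI(\tilde X_i;\tilde X_i+2^jZ),\quad\Psi_i(j)=\tfrac1nI(\tilde X_i;\tilde X_i+2^jZ|W_i),\quad\Phi(j)=\tfrac1nI(S;V_j).$$
Let $u_i(j)$, $v_i(j)$ and $u(j)$ be their respective decreases from $j$ to $j+1$.

Side information reduces mean square error, and the error at noise variance $\tau$ is at most $n\tau$. Applying this in F2, with side information $W_i$ or the other inputs, gives
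$$0\le v_i(j)\le u_i(j)\le u(j)\le1.\tag{13}$$
The power constraints give $\Psi_i(\beta_i)\le\Phi_i(\beta_i)\le\frac12$. We omit $o(1)$ terms below.

Since $a_i\ge4^{\alpha_i}$, Fano's inequality gives, for $i\le m$,
$$R_i\le\Phi_i(\alpha_i)-\Psi_i(\alpha_i)\le\sum_{j\in\mathcal I_i}\big(u_i(j)-v_i(j)\big)+\tfrac12.\tag{14}$$

For $j\ge\beta_K$, the difference $Y_K-V_j$ has power at most $3\cdot4^j$. Hence
$$h(Y_K)=I(Y_K;V_j)+h(Y_K|V_j)\le n\Phi(j)+\tfrac n2\log(2\pi e\cdot3\cdot4^j).$$
Also $h(Y_K|X_K)=n\Phi(0)+\frac n2\log2\pi e$. Taking $j=\beta_K$,
$$R_K\le\sum_{j\in\mathcal I_K}\big(1-u(j)\big)+\tfrac12\log3.\tag{15}$$

For $j\ge b$, the same power bound gives
$$I(W;V_j|Y_K)\le h(V_j-Y_K)-h(2^jZ)\le\tfrac n2\log3.$$
Secrecy and (12), applied to the $\tilde X_i$, then imply $\Phi(j)-\sum_i\Psi_i(j)\le\frac12\log3$.

Put $\delta_l=u(l)-\sum_{i\in\mathcal A_l}v_i(l)$. For $l\ge b$, the condition $i\notin\mathcal A_l$ means $l\ge\beta_i$. The omitted terms $v_i(l)$ thus sum to at most $\frac12$ for each $i$, and
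$$\sum_{l=j}^{\bar\beta-1}\delta_l\le\frac{m+\log3}2\qquad(b\le j<\bar\beta).$$
On this range, $w_j=\min_{i\in\mathcal A_j}\mu_i$ is nondecreasing and lies in $[0,1]$. Summation by parts gives
$$\sum_{j=b}^{\bar\beta-1}w_j\delta_j\le\frac{m+\log3}2.\tag{16}$$

Add (14) and (15) with weights $\mu_i$, and use (13). A level $j<b$ contributes at most
$$u(j)\sum_{i\in\mathcal A_j}\mu_i+(1-u(j))\,\mu_K1[j\in\mathcal I_K]\le g_j.$$
A level $b\le j<\bar\beta$ contributes at most
$$u(j)\sum_{i\in\mathcal A_j}\mu_i-w_j\sum_{i\in\mathcal A_j}v_i(j)=u(j)g_j+w_j\delta_j\le g_j+w_j\delta_j.$$
The other levels contribute nothing. By (16), $\sum\mu_iR_i\le g(\mu)+m+\log3$. ∎

## VI. COMPARISON OF THE ACHIEVABLE RATES AND THE UPPER BOUNDS

*Theorem 5:* For every symmetric channel satisfying (2),
$$0\le C(P_K)+\bar f_1(P)-R^*_{sum}\le\tfrac12\log\min\Big\{e,\ \sqrt{K-1},\ 1+\frac1P\Big\}.\tag{17}$$
If $P\ge2$, then $\bar f_1(P)=f_1(P)$, and
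$$0\le R^*_{sum}-\Big[(K-2)C(P)-\tfrac12\log(K-1)+C(P_K)\Big]\le\tfrac12\log\Big(1+\frac1P\Big).\tag{18}$$

*Proof:* Condition (2) implies $a\ge1$, so the left inequality of (17) is Theorem 3. Let $p\ge P$ attain $\bar f_1(P)$. By (3),
$$0\le m\varphi(p)-\varphi(mp)=\int_0^pmy\Big[\frac1{(1+y)^2}-\frac m{(1+my)^2}\Big]dy.\tag{19}$$
The integrand is negative for $y<1/\sqrt m$ and positive for $y>1/\sqrt m$. Hence $p\ge1/\sqrt m$. Also, (2) gives $1/v\ge1+1/p$ in Theorem 1.

First take $x=p$. The bracket in (5) is then
$$(m-1)C(p)-\tfrac12\log m=f_1(p)-\tfrac12\log\frac{m(1+p)}{1+mp}.$$
The last ratio is at most $1+1/P$. It decreases in $p$, so it is also at most its value $\sqrt m$ at $p=1/\sqrt m$. Since $P/p\le1$, this proves (17) except for the bound $e$ when $m\ge8$.

Let $m\ge8$. The inequality $\ln u\le(u-1/u)/2$ for $u\ge1$ gives $\varphi(p)\le p^2/(2+2p)$. By (19),
$$\frac{mp^2}{2(1+p)}\ge\varphi(mp)\ge\varphi(\sqrt8)>\frac12.$$
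Take $x=p-1/m>0$, so that $q=1+x$. The last display is equivalent at its endpoints to $x(1+p)>p$. Therefore
$$\frac{v(1+x)}x\le\frac{p(1+x)}{x(1+p)}=1+\frac1{mx(1+p)}\le1+\frac1{mp}.$$
The bracket in (5) is thus at least
$$mC(x)-C(mp)=f_1(p)-\frac m2\log\Big(1+\frac1{m(1+x)}\Big)\ge f_1(p)-\tfrac12\log e.$$
This completes (17).

Finally, $\varphi(4)<2\varphi(2)$, and $2\varphi'(y)\le0.32<\varphi(2)$ for $y\ge4$. So $\varphi(2m)<m\varphi(2)$. By the sign of the integrand in (19), $f_1(p)/p$ decreases for $p\ge2$, which gives $\bar f_1(P)=f_1(P)$. Theorem 3 and the choice $x=p=P$ now give (18). ∎

For example, with $K=11$ and $P=10$, the gap in [1] is $3.32$ bits. The gap in (18) is below $0.07$ bits.

*Remark 2:* The bracket in (18) is not the exact capacity. Let $P\ge2$ and $a\ge(1+P_K)(1+1/(P-1/m))$. Theorem 1 with $p=P$ and $x=P-1/m$, together with Theorem 3, gives
$$f_1(P-1/m)\le R^*_{sum}-C(P_K)\le f_1(P).$$
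The left side strictly exceeds $(m-1)C(P)-\frac12\log m$, because $(P+1-1/m)^m>P(P+1)^{m-1}$. These two bounds differ by one unit of total interferer power.

*Corollary 1:* For a symmetric channel with $P_K=0$ and $a\le1$,
$$R^*_{sum}=\max_{p\ge P}\frac Pp\big[mC(p)-C(map)\big].$$

*Proof:* The converse is Theorem 3. For achievability, use Lemma 2 with Gaussian $U_i=X_i$ of variance $p$ for a fraction $P/p$ of the time. ∎

This is the symmetric case of the orthogonal multiple access wiretap channel studied in [4], with any number of users.

*Corollary 2:* For all powers and gains, with $g(\mathbf 1)$ given by (4),
$$g(\mathbf 1)-6K\le R^*_{sum}\le g(\mathbf 1)+K+1.$$
Moreover, $|R^*(\mu)-g(\mu)|\le2K\log K+4K$ for every $\mu\in[0,1]^K$.

*Proof:* Combine Theorems 2 and 4. ∎

Each $g_j$ is the support function, on nonnegative weights, of a polytope of rates at level $j$. Corollary 2 therefore places the secrecy capacity region within $2K\log K+4K$ bits of the sum of these polytopes, with the discrepancy summed over all users.

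## VII. CONCLUSION

We have determined the secrecy sum capacity of the symmetric channel under very strong interference to within an absolute constant, and exactly in the limit of high SNR. For all other powers and gains, we have determined the secrecy capacity region to within a gap that depends only on $K$. The exact finite-SNR capacity under very strong interference remains open. Since Lemma 4 is sharp, a better converse would have to avoid a loss in the reduction that precedes it, such as raising the eavesdropper's noise to the level of the other receivers.
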